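\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{combelow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\I}{I}
\DeclareMathOperator{\BV}{BV}
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}

\title{The solenoidal trace inequality by the heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the inequality of Rai\cb{t}\u{a}, Spector, and Stolyarov,
$$
\int_{\R^d}|\I_\alpha F|\;d\nu\leq C\|\nu\|_{\mathcal M^{d-\alpha}(\R^d)}|F|(\R^d),
\qquad \operatorname{div}F=0,\quad \alpha\in(d-1,d],
$$
and of its Hausdorff content form. The charge $F$ is not decomposed into curves or
atoms: the constraint is used once, with a Gaussian test function. The same argument
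applies to $k$-dimensional currents without boundary in the range $\alpha\in(d-k,d]$.
\end{abstract}

\maketitle

\section{Introduction}

The model for trace inequalities with $p=1$ is the estimate
\begin{align*}
\int_{\R^d}|u|\;d\nu\leq C\|\nu\|_{\mathcal M^{d-1}(\R^d)}|Du|(\R^d),
\qquad u\in\BV(\R^d),
\end{align*}
due to V. Maz'ya and to N. Meyers and W.P. Ziemer \cite{Mazya,MZ}. Throughout, $\nu$ is
a non-negative Radon measure,
\begin{align*}
\|\nu\|_{\mathcal M^\beta(\R^d)}:=\sup_{x\in\R^d,\,r>0}r^{-\beta}\nu(B(x,r)),
\end{align*}
and $|\cdot|$ stands for the Euclidean norm or the corresponding total variation
measure. D. Adams \cite{Adams} recast this estimate in terms of the centered
Hardy--Littlewood maximal function $\M$ and the Hausdorff content
\begin{align*}
\mathcal H^\beta_\infty(E):=\inf\Big\{\sum_i r_i^\beta\colon
E\subset\bigcup_i B(x_i,r_i)\Big\},\qquad \beta>0.
\end{align*}
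We set $\mathcal H^0_\infty(E)=1$ for non-empty $E$. Analogues for the Riesz potentials
$\I_\alpha$ of solenoidal charges were found by B. Rai\cb{t}\u{a}, D. Spector, and
D. Stolyarov \cite{RSS}. Writing $M_b(\R^d;\R^d)$ for the space of $\R^d$-valued
measures of finite total variation, their main result is

\begin{theorem}\label{content}
For each $\alpha\in(d-1,d]$ there is $C=C(\alpha,d)$ such that every
$F\in M_b(\R^d;\R^d)$ with $\operatorname{div}F=0$ satisfies
\begin{align}\label{content_est}
\int_0^\infty\mathcal H^{d-\alpha}_\infty\big(\{\M(\I_\alpha F)>t\}\big)\;dt
\leq C|F|(\R^d).
\end{align}
\end{theorem}

\noindent Its formulation as a trace inequality is

\begin{theorem}\label{trace}
For each $\alpha\in(d-1,d]$ there is $C=C(\alpha,d)$ such that every
$F\in M_b(\R^d;\R^d)$ with $\operatorname{div}F=0$ and every $\nu$ satisfy
\begin{align}\label{trace_est}
\int_{\R^d}|\I_\alpha F|\;d\nu\leq C\|\nu\|_{\mathcal M^{d-\alpha}(\R^d)}|F|(\R^d).
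\end{align}
\end{theorem}

The range of $\alpha$ cannot be enlarged \cite{RSS}. Since $\nu$ may be singular, we fix
the pointwise meaning of the potential. Let $p_t(z)=(4\pi t)^{-d/2}e^{-|z|^2/4t}$ and
$P_tF=p_t*F$. As in \cite{SS}, we put
\begin{align}\label{riesz}
\I_\alpha F(x):=\frac{1}{\Gamma(\alpha/2)}\int_0^\infty t^{\alpha/2-1}P_tF(x)\;dt.
\end{align}
For $\alpha<d$, Fubini's theorem identifies this with
$c_{d,\alpha}\int|x-y|^{\alpha-d}\,dF(y)$ wherever the latter converges absolutely, and
so Lebesgue almost everywhere. For $\alpha=d$ see Remark~\ref{log}. The proof shows that
\eqref{riesz} converges absolutely $\nu$-almost everywhere. It also gives
\eqref{trace_est} for $\M(\I_\alpha F)$, and hence for the precise representative of
$\I_\alpha F$.

The proof in \cite{RSS} is short once one has reduced to a closed curve with linear ball
growth. The difficulty lies in that reduction, which needs Smirnov's decomposition of
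solenoidal charges \cite{Smirnov}, an approximation by closed loops \cite{GHS}, and the
surgery lemma of F. Hernandez and D. Spector \cite{HS}. The later proof in \cite{SS}
rests on the same atomic decomposition (see also \cite{CGHS} for that decomposition in
metric spaces).

The purpose of this note is to prove both theorems without any decomposition. We prove
Theorem~\ref{trace} from the definitions, by one integration by parts and one absorption
across scales. To pass to Theorem~\ref{content} we quote, as \cite{RSS} does, the
duality formula of Adams \cite[Proposition 1 and its corollary]{Adams}: for
$\beta\in(0,d)$ and lower semicontinuous $g\colon\R^d\to[0,\infty]$,
\begin{align}\label{duality}
\int_0^\infty\mathcal H^\beta_\infty(\{g>t\})\;dt\leq
C(\beta,d)\sup\Big\{\int_{\R^d}g\;d\nu\colon\|\nu\|_{\mathcal M^\beta(\R^d)}\leq1\Big\}.
\end{align}
The boundedness of $\M$ on $L^1(\mathcal H^\beta_\infty)$ is not needed.

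The argument owes two ideas to earlier work. The first is to treat the heat extension as
a martingale and to pay for errors with the loss of $L^1$ norm, which telescopes. This is
Stolyarov's approach to the Hardy--Littlewood--Sobolev inequality for $p=1$
\cite{St1,St3}. It follows the martingale model of R. Ayoush, D. Stolyarov, and
M. Wojciechowski \cite{ASW}, in which the trace inequality is known; see also
\cite{St2} for the relation between Harnack inequalities and dimension. The proofs in
\cite{St1,St3} cover general constraints and concern Lebesgue, Lorentz, and Besov norms.
They use a splitting into convex and flat atoms, compactness, and a combinatorial
argument. The second idea is to test the constraint with a linear function times a
radial weight. This is familiar from the Hardy inequalities of P. Bousquet and
J. Van Schaftingen \cite{BVS}, and from monotonicity formulas for surfaces, for instance
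the Gaussian one of G. Huisken \cite{Huisken}. Heat flow arguments for constrained
measures also appear, with other aims, in \cite{GR,DGPR}.

What we add is that this test function gives a monotonicity formula whose error is
\emph{linear} in the defect of the triangle inequality (Proposition~\ref{monotonicity}).
The error can therefore be integrated directly, and no splitting into cases is required.

As no curves are involved, the proof extends to higher dimensional cycles. We equip the
spaces of $k$-vectors and $k$-covectors with their Euclidean norms. For
$F\in M_b(\R^d;\Lambda_k\R^d)$, the equation $\partial F=0$ means that $F$ annihilates
$d\varphi$ for every smooth compactly supported $(k-1)$-form $\varphi$.

\begin{theorem}\label{cycles}
Let $1\leq k\leq d-1$ and $\alpha\in(d-k,d]$. Then \eqref{content_est} and
\eqref{trace_est} hold for all $F\in M_b(\R^d;\Lambda_k\R^d)$ with $\partial F=0$.
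\end{theorem}

The cases $k=1$ and $k=d-1$ are the divergence free and curl free cases in \cite{RSS}.
For $1<k<d-1$ the reduction to the divergence described there gives only $\alpha>d-1$,
and we do not know of an earlier proof in the full range. Since an oriented $k$-sphere
is a cycle of dimension $k$, Theorem~\ref{cycles} answers \cite[Open Question 1.1]{RSS}
affirmatively for these spaces.

\section{Proofs}

We write $A\lesssim B$ if $A\leq CB$ with $C$ depending only on $\alpha$ and $d$. We use
freely that $P_sP_t=P_{s+t}$, that $|P_tG|\leq P_t|G|$, and that $P_t$ preserves order,
integrals, and the condition $\operatorname{div}G=0$.

For an arbitrary charge $G$ and $N>1$ one has $P_s|G|\leq N^{d/2}P_{Ns}|G|$. For a
solenoidal charge, $d$ can be replaced by $d-1$ at the price of a defect term.

\begin{proposition}\label{monotonicity}
Let $G\in M_b(\R^d;\R^d)$ satisfy $\operatorname{div}G=0$. Then for all $s>0$ and
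$N>1$, at every point of $\R^d$,
\begin{align}\label{mono_est}
P_s|G|\leq N^{(d-1)/2}|P_{Ns}G|+N^{d/2}\big(P_{Ns}|G|-|P_{Ns}G|\big).
\end{align}
\end{proposition}

\begin{proof}
It is enough to consider the origin. Put
\begin{align*}
a(t):=\int_{\R^d}e^{-|y|^2/4t}\;d|G|(y),\qquad
b(t):=\Big|\int_{\R^d}e^{-|y|^2/4t}\;dG(y)\Big|.
\end{align*}
Since $G$ is finite, it annihilates the gradients of Schwartz functions. Taking the
functions $y_je^{-|y|^2/4t}$, $j=1,\dots,d$, we find
\begin{align}\label{identity}
\int_{\R^d}e^{-|y|^2/4t}\;dG(y)
=\frac1{2t}\int_{\R^d}e^{-|y|^2/4t}\,y\,\big(y\cdot dG(y)\big),
\end{align}
and therefore
\begin{align}\label{ode}
b(t)\leq\frac1{2t}\int_{\R^d}|y|^2e^{-|y|^2/4t}\;d|G|(y)=2t\,a'(t).
\end{align}
Let $T=Ns$ and $\delta=a(T)-b(T)$. For $t\leq T$ we have
$e^{-|y|^2/4T}-e^{-|y|^2/4t}\geq0$, so the triangle inequality gives
$b(T)-b(t)\leq a(T)-a(t)$. With \eqref{ode} this yields
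\begin{align*}
a(t)-\delta\leq b(t)\leq2t\,a'(t),\qquad 0<t\leq T.
\end{align*}
Thus $t^{-1/2}(a(t)-\delta)$ is non-decreasing on $(0,T]$. Comparing its values at $s$
and $T$, we get
\begin{align*}
a(s)\leq N^{-1/2}b(T)+\delta.
\end{align*}
Multiplication by $(4\pi s)^{-d/2}=N^{d/2}(4\pi T)^{-d/2}$ gives \eqref{mono_est}.
\end{proof}

Applied to $P_sF$ at every scale $s$, this bounds the potential of $F$ by the defects
alone.

\begin{proposition}\label{majorant}
Let $\alpha\in(d-1,d)$, and let $F\in M_b(\R^d;\R^d)$ satisfy $\operatorname{div}F=0$.
There are functions $D_s(y)\geq0$, continuous in $(s,y)\in(0,\infty)\times\R^d$, such
that
\begin{align}\label{mass}
\int_0^\infty\|D_s\|_{L^1(\R^d)}\;\frac{ds}{s}\lesssim|F|(\R^d)
\end{align}
and, for every $x\in\R^d$,
\begin{align}\label{pointwise}
\int_0^\infty t^{\alpha/2-1}|P_tF(x)|\;dt\lesssim
\int_0^\infty s^{\alpha/2-1}P_sD_s(x)\;ds.
\end{align}
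\end{proposition}

\begin{proof}
Since $\alpha>d-1$, we can fix $N=N(\alpha,d)>1$ so large that $\lambda:=(N+2)/3>1$
satisfies
\begin{align}\label{choice}
N^{(d-1)/2}\lambda^{-\alpha/2}\leq\tfrac12.
\end{align}
Define
\begin{align*}
D_s:=P_{Ns}|P_sF|-|P_{(N+1)s}F|\geq0,\qquad U_s:=P_{2s}|P_sF|.
\end{align*}

The function $m(s):=\|P_sF\|_{L^1}$ takes values in $[0,|F|(\R^d)]$, and
$\|D_s\|_{L^1}=m(s)-m((N+1)s)$. Hence, for $0<\varepsilon<R$,
\begin{align*}
\int_\varepsilon^R\|D_s\|_{L^1}\;\frac{ds}s
=\int_\varepsilon^{(N+1)\varepsilon}m(s)\;\frac{ds}s-\int_R^{(N+1)R}m(s)\;\frac{ds}s
\leq|F|(\R^d)\log(N+1),
\end{align*}
which proves \eqref{mass}.

For \eqref{pointwise}, take $G=P_sF$ in \eqref{mono_est} and apply $P_s$ to both sides.
Because $N+1=(2\lambda-1)+\lambda$, we have
$|P_{(N+1)s}F|\leq P_{(2\lambda-1)s}|P_{\lambda s}F|$, and so
\begin{align*}
U_s\leq N^{(d-1)/2}P_s|P_{(N+1)s}F|+N^{d/2}P_sD_s
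\leq N^{(d-1)/2}U_{\lambda s}+N^{d/2}P_sD_s.
\end{align*}
Evaluate at $x$ and integrate against $s^{\alpha/2-1}\,ds$ over $(\varepsilon,\infty)$.
A change of variables and \eqref{choice} give
\begin{align*}
\int_\varepsilon^\infty s^{\alpha/2-1}U_s(x)\;ds
\leq\frac12\int_{\lambda\varepsilon}^\infty s^{\alpha/2-1}U_s(x)\;ds
+N^{d/2}\int_0^\infty s^{\alpha/2-1}P_sD_s(x)\;ds.
\end{align*}
The left-hand side is finite, as $U_s\lesssim s^{-d/2}|F|(\R^d)$ and $\alpha<d$. The
first term on the right can therefore be absorbed. Letting $\varepsilon\to0$ and using
$|P_{3s}F|\leq U_s$, we obtain \eqref{pointwise}.
\end{proof}

We can now complete the

\begin{proof}[Proof of Theorems~\ref{content} and~\ref{trace}]
Suppose first that $\alpha<d$. We have
\begin{align}\label{kernel}
p_s(z)+\M p_s(z)\lesssim(\sqrt s+|z|)^{-d}.
\end{align}
Indeed, $p_s(z)\lesssim\min\{s^{-d/2},|z|^{-d}\}$. This also controls the averages of
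$p_s$ over $B(z,r)$ for $r\leq|z|/2$, while for $r>|z|/2$ one uses in addition that
$\int p_s=1$. By \eqref{riesz}, \eqref{pointwise}, \eqref{kernel}, and Tonelli's theorem,
\begin{align*}
|\I_\alpha F(x)|+\M(\I_\alpha F)(x)\lesssim
\int_0^\infty\!\!\int_{\R^d}\frac{s^{\alpha/2}}{(\sqrt s+|x-y|)^d}\,D_s(y)\;dy\;\frac{ds}s,
\end{align*}
and \eqref{riesz} converges absolutely wherever the right-hand side is finite. For all
$s$ and $y$,
\begin{align*}
\int_{\R^d}\frac{s^{\alpha/2}\;d\nu(x)}{(\sqrt s+|x-y|)^d}
=d\,s^{\alpha/2}\int_0^\infty\frac{\nu(B(y,r))}{(\sqrt s+r)^{d+1}}\;dr
\lesssim\|\nu\|_{\mathcal M^{d-\alpha}}.
\end{align*}
Together with \eqref{mass}, the last two displays give
\begin{align*}
\int_{\R^d}\big(|\I_\alpha F|+\M(\I_\alpha F)\big)\;d\nu
\lesssim\|\nu\|_{\mathcal M^{d-\alpha}}|F|(\R^d).
\end{align*}
This contains \eqref{trace_est}. Since $\M(\I_\alpha F)$ is lower semicontinuous,
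\eqref{duality} then gives \eqref{content_est}.

For $\alpha=d$ we have $\|\nu\|_{\mathcal M^0}=\nu(\R^d)$, and both theorems follow from
a uniform bound on $\I_dF$. By translation it suffices to consider the origin, where
\eqref{ode} with $G=F$ gives
\begin{align}\label{endpoint}
(4\pi)^{d/2}\int_0^\infty t^{d/2-1}|P_tF(0)|\;dt=\int_0^\infty b(t)\;\frac{dt}t
\leq2\int_0^\infty a'(t)\;dt\leq2|F|(\R^d).
\end{align}
This completes the proof.
\end{proof}

\begin{remark}\label{log}
The conventions adopted for $\alpha=d$ are harmless. Letting $t\to\infty$ in $b(t)$, one
sees from \eqref{endpoint} that $F(\R^d)=0$. Frullani's formula
$\int_0^\infty(e^{-|z|^2/4t}-e^{-1/4t})\,\frac{dt}t=-2\log|z|$ then shows that
\eqref{riesz} equals $-c_d\int\log|x-y|\,dF(y)$ whenever this integral converges
absolutely. Moreover, inserting \eqref{identity}, centered at $x$, into \eqref{riesz}
gives
\begin{align*}
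\I_dF(x)=c_d\int_{\R^d}\big(\Pi(x-y)-\Pi(x)\big)\;dF(y),\qquad
\Pi(z):=\frac{z\otimes z}{|z|^2},\quad\Pi(0):=0.
\end{align*}
By dominated convergence $\I_dF$ vanishes at infinity, and hence so does $\M(\I_dF)$.
Thus only bounded sets occur in \eqref{content_est}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{cycles}]
Let $G\in M_b(\R^d;\Lambda_k\R^d)$ satisfy $\partial G=0$, a condition preserved by
$P_s$, and define $a$ and $b$ as before. For a constant $k$-form $\omega$ of unit norm,
let $\varphi=e^{-|y|^2/4t}\,\iota_y\omega$, where $\iota_y$ is contraction with the
position vector. Since $d(\iota_y\omega)=k\omega$,
\begin{align*}
d\varphi=e^{-|y|^2/4t}\Big(k\omega-\frac1{2t}\,(y\cdot dy)\wedge\iota_y\omega\Big),
\qquad|(y\cdot dy)\wedge\iota_y\omega|\leq|y|^2.
\end{align*}
Pairing $d\varphi$ with $G$ and taking the supremum over $\omega$, we obtain
$k\,b(t)\leq2t\,a'(t)$ in place of \eqref{ode}. Consequently $t^{-k/2}(a(t)-\delta)$ is
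non-decreasing on $(0,T]$, and \eqref{mono_est} holds with $N^{(d-k)/2}$ in place of
$N^{(d-1)/2}$. After the same replacement, \eqref{choice} can be met whenever
$\alpha>d-k$. The rest of the proof of Proposition~\ref{majorant}, and the proof of
Theorems~\ref{content} and~\ref{trace}, apply without change.
\end{proof}

\end{document}
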